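\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness of reflectionless Jacobi matrices]{A short proof of the
uniqueness theorem for reflectionless Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Remling proved that a Jacobi matrix that is reflectionless on $[-2,2]$
satisfies $a_n\ge 1$, and that equality at one site forces $a_n\equiv 1$,
$b_n\equiv 0$. We derive this from three linear equations for the resolvent
and the exponential representation of one Herglotz function, without
$m$ functions or inverse spectral theory. The argument also gives Remling's
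extension to an arbitrary compact set $K$, and it shows that the best lower
bound on $a_n$ is $|K|/4$.
\end{abstract}
\maketitle

\section{Statement of results}
Let $a_n>0$ and $b_n\in\R$ be bounded sequences. The associated
\textit{Jacobi matrix} is the self-adjoint operator on $\ell^2(\Z)$ given by
\[
(Ju)_n = a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n .
\]
We write $J_+$ for a half line operator of the same form, acting on
$\ell^2(\{1,2,\ldots\})$, and $\Sigma_{ac}(J_+)$ for an essential support
of the absolutely continuous part of its spectral measure.

By the Denisov-Rakhmanov Theorem \cite{Den}, $a_n\to 1$ and $b_n\to 0$
whenever the essential spectrum of $J_+$ and $\Sigma_{ac}(J_+)$ both equal
$[-2,2]$. Remling \cite{Remuniq} showed that the hypothesis on the essential
spectrum is unnecessary if $a_n\to 1$ along a subsequence with bounded gaps.
He deduced this from a uniqueness theorem for whole line operators, which is
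the subject of this note.

For $z$ in the upper half plane $\C^+$, put
\[
G_{mn}(z)=\langle \delta_m,(J-z)^{-1}\delta_n\rangle ,\qquad
g_n(z)=G_{nn}(z) .
\]
For a function $f$ on $\C^+$ and $t\in\R$, we abbreviate
$f(t)=\lim_{y\to 0+}f(t+iy)$. Given a Borel set $M\subset\R$ of Lebesgue
measure $|M|>0$, we say that $J$ is \textit{reflectionless} on $M$, and write
$J\in\mathcal R(M)$, if for every $n\in\Z$,
\[
\Re g_n(t)=0 \quad\text{for almost every } t\in M .
\]

\begin{Theorem}[{\cite[Theorem 1.2]{Remuniq}}]
\label{Tmain}
Let $A>0$, $B\in\R$, and $J\in\mathcal R([B-2A,B+2A])$. Then $a_n\ge A$ for
every $n\in\Z$. If equality holds for one $n$, then $a_n\equiv A$ and
$b_n\equiv B$.
\end{Theorem}

The spectrum of $J$ off the interval is allowed to be arbitrary.

We know of two earlier proofs. The one in \cite{Remuniq} factors $-1/g_0$ by
means of its exponential representation and then appeals to the
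parametrization of reflectionless operators by half line spectral measures.
A quicker one is due to Hur, McBride, and Remling \cite[Section 3]{HMR}. They
express the reflectionless condition in terms of the half line $m$ functions,
use the exponential representation to continue one of these through the
interval into the other, and transplant the result to $\C^+$ by a conformal
map. The inequality is then read off from the Herglotz representation of the
new function, and the case of equality is settled by the fact that the
$m$ functions determine $J$.

The proof given here keeps the exponential representation and needs none of
the other steps. We apply it to
\begin{equation}
\label{defF}
F(z)=1+a_0\langle v,(J-z)^{-1}v\rangle ,\qquad v=\delta_0-\delta_1 .
\end{equation}
This is the perturbation determinant of the rank one perturbation that
removes the coupling between the sites $0$ and $1$. The argument of $F$ on the
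real line is non-negative, has integral $2\pi a_0$, and equals $\pi/2$ where
$J$ is reflectionless. That is the inequality. In the case of equality, $F$ is
known explicitly, and its expansion at infinity gives
$a_{-1}^2+a_1^2+b_0^2+b_1^2=2$ (for $A=1$, $B=0$), which passes the equality
on to the neighboring sites.

The tools are not new. Trace formulas of this type go back to Gesztesy and
Simon \cite{GS}. Up to normalization, $F$ is one of the functions that Teschl
\cite{Tetrace,Tebook} attaches to general boundary conditions, and
\eqref{trace} below, applied to $F$, is a case of his trace formula for $a_n$.
That $F$ is purely imaginary on $M$ can also be extracted from
\cite[Lemma 8.1]{Tebook}; we check it directly. Kutsenko \cite{Kut} used the
same decoupling to prove $|\sigma(J)|\le 4\min a_n$ for periodic $J$. Closest
in spirit is Remling's note \cite{RemDirac}, which obtains a sharp bound for
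reflectionless Dirac operators from a trace formula for a matrix valued Krein
function. It remarks that such methods are also better suited to some results
of \cite{HMR,Remuniq}, but does not treat Jacobi matrices. Our contribution
is the observation that the one scalar function \eqref{defF} yields all of
Theorem \ref{Tmain}, together with the sharp constant for general sets.

Section 2 contains the complete proof of Theorem \ref{Tmain}. Section 3, which
is not needed for that proof, deals with arbitrary compact sets and gives an
application to half line operators.

\section{Proof of Theorem \ref{Tmain}}
A \textit{Herglotz function} is a holomorphic map $\C^+\to\C^+$. We use two
classical facts: a Herglotz function has finite boundary values almost
everywhere, and a bounded harmonic function on $\C^+$ is the Poisson integral
of its boundary values. They give the exponential representation (see
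\cite{AD}), which we need in the following form.

\begin{Lemma}
\label{Lexp}
Let $f$ be a Herglotz function that extends holomorphically to a neighborhood
of $\infty$, is real for large real $z$, and satisfies
$f(z)=1-2a/z+O(z^{-2})$. If $\Re f(t)=0$ almost everywhere on $M$, then
$a\ge |M|/4$. If $a=|M|/4$, then $f$ equals
\[
E_M(z)=\exp\left(\frac12\int_M\frac{dt}{t-z}\right) .
\]
\end{Lemma}

\begin{proof}
The principal logarithm $\ln f$ is a Herglotz function with
$0<\Im\ln f<\pi$. So $f(t)\neq 0$ almost everywhere, and
$\xi(t)=\frac1\pi\Im\ln f(t)$ satisfies $\xi\ge 0$ almost everywhere,
$\xi=1/2$ almost everywhere on $M$, and $\xi(t)=0$ for large $|t|$. Moreover,
\[
\ln f(z)=\int_{\R}\frac{\xi(t)\,dt}{t-z} ,
\]
because the two sides have the same imaginary part, by the Poisson formula,
and both vanish at infinity. The coefficients of $1/z$ give
\begin{equation}
\label{trace}
2a=\int_{\R}\xi(t)\,dt\ge\frac{|M|}{2} ,
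\end{equation}
and equality forces $\xi=\frac12\chi_M$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
\textit{The inequality.} Let $J\in\mathcal R(M)$, where for now $M$ is any
Borel set of positive measure. Since $J$ is real and symmetric,
$G_{mn}=G_{nm}$. With $c=b_0-z$, the entries $(0,-1)$, $(0,0)$, $(0,1)$ of the
identity $(J-z)(J-z)^{-1}=1$ therefore read
\begin{equation}
\label{three}
\begin{aligned}
a_{-1}g_{-1}+c\,G_{-1,0}+a_0G_{-1,1}&=0 ,\\
a_{-1}G_{-1,0}+c\,g_0+a_0G_{0,1}&=1 ,\\
a_{-1}G_{-1,1}+c\,G_{0,1}+a_0g_1&=0 .
\end{aligned}
\end{equation}
Multiply these by $-a_{-1}$, $c$, and $a_0$, respectively, and add. The terms
with $G_{-1,0}$ and $G_{-1,1}$ cancel, leaving
\begin{equation}
\label{key}
c\,(1-2a_0G_{0,1})=c^2g_0+a_0^2g_1-a_{-1}^2g_{-1} .
\end{equation}
When $z$ tends to a real point $t\ne b_0$, the number $c$ has a real, non-zero
limit. Hence $1-2a_0G_{0,1}$ is purely imaginary almost everywhere on $M$, and
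so is the function from \eqref{defF},
\[
F=1-2a_0G_{0,1}+a_0(g_0+g_1) .
\]
By the spectral theorem, $F$ is a Herglotz function, and for $|z|>\|J\|$,
\begin{equation}
\label{series}
F(z)=1-a_0\left(\frac{2}{z}+\frac{\langle v,Jv\rangle}{z^2}
+\frac{\|Jv\|^2}{z^3}+\cdots\right) .
\end{equation}
Lemma \ref{Lexp} gives $a_0\ge|M|/4$. As $\mathcal R(M)$ is shift invariant,
\begin{equation}
\label{bound}
a_n\ge\frac{|M|}{4}\qquad(n\in\Z) .
\end{equation}
For $M=[B-2A,B+2A]$, this says that $a_n\ge A$.

\smallskip
\textit{The case of equality.} After shifting the index and replacing $J$ by
$(J-B)/A$, we may assume that $M=[-2,2]$ and $a_0=1$. Then, by Lemma
\ref{Lexp},
\[
F(z)=\sqrt{\frac{z-2}{z+2}}=1-\frac2z+\frac2{z^2}-\frac4{z^3}+\cdots .
\]
Comparison with \eqref{series} gives $\langle v,Jv\rangle=-2$ and
$\|Jv\|^2=4$, so $\|(J+1)v\|^2=4-4+2=2$. But
\[
(J+1)v=a_{-1}\delta_{-1}+b_0\delta_0-b_1\delta_1-a_1\delta_2 ,
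\]
and thus
\[
a_{-1}^2+a_1^2+b_0^2+b_1^2=2 .
\]
Since $a_{\pm1}\ge 1$ by \eqref{bound}, we must have $a_{\pm1}=1$ and
$b_0=b_1=0$. Induction in both directions now gives $a_n\equiv 1$,
$b_n\equiv 0$.
\end{proof}

\section{General sets}
The bound \eqref{bound} did not require $M$ to be an interval. For a compact
set $K$, write $\mathcal R_0(K)$ for the set of $J\in\mathcal R(K)$ with
$\sigma(J)\subset K$. The next result is \cite[Theorem 3.1]{Remuniq}, with the
constant made explicit. In \cite{Remuniq}, that constant is defined as a
minimum over $\mathcal R_0(K)$, and the proof rearranges the Krein function of
$-1/g_0$ one gap at a time.

\begin{Theorem}
\label{Tgen}
Let $K\subset\R$ be compact with $|K|>0$, and put $A=|K|/4$. Every
$J\in\mathcal R(K)$ satisfies $a_n\ge A$ for all $n\in\Z$, and equality for
one $n$ implies that $J\in\mathcal R_0(K)$. For each $n_0\in\Z$, there is a
$J\in\mathcal R_0(K)$ with $a_{n_0}=A$.
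\end{Theorem}

\begin{proof}
The inequality is \eqref{bound}, and by shift invariance it is enough to treat
the other two claims at the site $0$. Put $w=\delta_0+\delta_1$,
$p_n=1-2a_nG_{n,n+1}$, and
\[
\widetilde F(z)=1-a_0\langle w,(J-z)^{-1}w\rangle .
\]
Then, for any Jacobi matrix,
\begin{equation}
\label{pair}
F=p_0+a_0(g_0+g_1),\qquad \widetilde F=p_0-a_0(g_0+g_1) .
\end{equation}
The function $E=E_K$ is holomorphic and non-zero on $\C\setminus K$ and real
on $\R\setminus K$.

Suppose that $J\in\mathcal R(K)$ and $a_0=A$. We saw in Section 2 that $p_0$
is purely imaginary almost everywhere on $K$, so the same holds for
$\widetilde F$. Since $\Im\widetilde F<0$ on $\C^+$ and
$\widetilde F(z)=1+2a_0/z+O(z^{-2})$, Lemma \ref{Lexp} applies to
$1/\widetilde F$ as well as to $F$. It gives $F=E$ and $\widetilde F=1/E$. By
Stieltjes inversion, the spectral measures of $v$ and $w$ are supported by
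$K$. The spectral projection $P=\chi_{\R\setminus K}(J)$ therefore annihilates
$\delta_0$ and $\delta_1$. Now $P$ commutes with $J$, and every $\delta_n$ has
the form $q(J)\delta_0+r(J)\delta_1$ with polynomials $q,r$. Hence $P=0$, that
is, $\sigma(J)\subset K$.

It remains to construct a $J\in\mathcal R(K)$ with $a_0=A$; by the previous
paragraph, it will lie in $\mathcal R_0(K)$. The argument of $E$ lies in
$(0,\pi/2)$ on $\C^+$, and $E(t)\in i(0,\infty)$ for almost every $t\in K$.
Also, $E(z)=1-2A/z+O(z^{-2})$. It follows that
\[
m(z):=\frac{E(z)-1}{2A}=\int\frac{d\mu(t)}{t-z}
\]
for a probability measure $\mu$ on $K$ with non-zero absolutely continuous
part. As $\mu$ has bounded, infinite support, the recurrence coefficients
$\alpha_n>0$, $\beta_n$ ($n\ge1$) of its orthonormal polynomials define a
bounded half line Jacobi matrix $J_+$ with
$\langle\delta_1,(J_+-z)^{-1}\delta_1\rangle=m(z)$; see
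\cite[Chapter 2]{Tebook}. Define $J$ by
\begin{gather*}
a_0=A,\qquad a_n=a_{-n}=\alpha_n\quad(n\ge1),\\
b_0=b_1=\beta_1+A,\qquad b_n=b_{1-n}=\beta_n\quad(n\ge2).
\end{gather*}
This operator commutes with the reflection $u_n\mapsto u_{1-n}$, so
$g_n=g_{1-n}$. It acts as $J_+$ on odd sequences ($u_{1-n}=-u_n$), and as
$J_++2A\langle\delta_1,\cdot\rangle\delta_1$ on even ones. Since $v$ is odd
and $w$ is even, the formula for rank one perturbations gives
\[
F=1+2Am=E,\qquad \widetilde F=1-\frac{2Am}{1+2Am}=\frac1E .
\]
By \eqref{pair}, the functions $g_0=g_1$ and $p_0$ are thus purely imaginary
almost everywhere on $K$. The middle equation of \eqref{three} and equation
\eqref{key}, both shifted to the site $n$, can be written as
\begin{align*}
p_n&=2(b_n-z)g_n-p_{n-1} ,\\
a_n^2g_{n+1}&=(b_n-z)p_n-(b_n-z)^2g_n+a_{n-1}^2g_{n-1} .
\end{align*}
So if $g_{n-1}$, $g_n$, $p_{n-1}$ are purely imaginary almost everywhere on
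$K$, then so are $p_n$ and $g_{n+1}$. By induction and symmetry, all $g_n$
have this property, and $J\in\mathcal R(K)$.
\end{proof}

We close with the consequence for half line operators. Dombrowski \cite{Dom}
and Simon and Spencer \cite{SimSp} proved that $\liminf a_n>0$ if
$|\Sigma_{ac}(J_+)|>0$. In \cite[Theorem 3.2]{Remuniq}, this was improved to a
lower bound that depends, in an unspecified way, on $\Sigma_{ac}(J_+)$ only.
We can now give an explicit bound.

\begin{Theorem}
\label{Thalf}
Every bounded half line Jacobi matrix satisfies
\[
|\Sigma_{ac}(J_+)|\le 4\liminf_{n\to\infty}a_n .
\]
\end{Theorem}

Equality holds for constant coefficients. The theorem sharpens the inequality
$|\Sigma_{ac}(J_+)|\le4\liminf(a_1\cdots a_n)^{1/n}$ of Poltoratski and
Remling \cite{PR} (see also \cite{SS}), and it extends Kutsenko's bound
\cite{Kut} beyond the periodic case.

\begin{proof}
We may assume that $|\Sigma_{ac}(J_+)|>0$, so that $L=\liminf a_n>0$ by
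\cite{Dom,SimSp}. Choose $n_j\to\infty$ with $a_{n_j}\to L$ and such that
$a_{n_j+k}$ and $b_{n_j+k}$ converge for every $k\in\Z$. The limits are the
coefficients of a whole line Jacobi matrix $J$ with $a_0(J)=L$. Remling's
theorem \cite[Theorem 1.4]{Remac} states that every limit of this kind belongs
to $\mathcal R(\Sigma_{ac}(J_+))$. Now apply \eqref{bound}.
\end{proof}

\end{document}
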